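\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gh}{\hat{\mathfrak{g}}}
\newcommand{\bh}{\hat{\mathfrak{b}}}
\newcommand{\nh}{\hat{\mathfrak{n}}}
\newcommand{\gl}{\check{G}}
\newcommand{\hl}{\check{H}}
\newcommand{\bl}{\check{B}}
\newcommand{\nl}{\check{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\gr}{\mathcal{G}r}
\newcommand{\lk}{\mathcal{L}_\kappa}
\newcommand{\nk}{\mathfrak{n}(\mathcal{K})}
\newcommand{\coh}{H^{\infty/2+\bullet}}
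\newcommand{\vac}{\left|0\right>}
\newcommand{\av}{\operatorname{av}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title{An algebraic computation of the BRST reduction\\ of the chiral Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shapiro proved that, at a sufficiently negative integral level, the BRST reduction of the chiral Hecke algebra consists of the sections of an explicit bundle of vertex superalgebras over $\gl/\hl$. We give a short algebraic proof. We compute the reduction of the vacuum module and show that one product of cohomology classes is non-zero. Poincar\'e duality and classical invariant theory then determine everything else.
\end{abstract}

\section{Introduction.}

A commutative algebra with an action of a reductive group can sometimes be recognized before its size is known. If it is finitely generated, its invariants are the constants, and its spectrum contains a closed free orbit, then it is the algebra of functions on the group. Every equivariant module over it is then freely generated by its invariants. In this note we use this fact to compute a vertex algebra.

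Let $G$ be a simple group and $\gl$ its Langlands dual. The chiral Hecke algebra $S_\kappa(G)$ of Beilinson and Drinfeld (see \cite{Fr} and \cite[Sec.~4.1]{Sh}) is a vertex superalgebra with an action of $\gl$, whose invariants form the Kac-Moody vertex algebra $\VV$ of a negative integral level $\kappa$. Shapiro \cite[Theorem 3.7]{Sh} proved that for sufficiently negative $\kappa$
$$\coh(\nk,S_\kappa(G))\cong\Gamma(\gl/\hl,\gl\times_{\hl}\V^\bullet),$$
where $\V^\bullet$ is a lattice vertex algebra extended by $H^\bullet(\n,\C)$.

His proof, the only one known to us, has two geometric stages. The first compares the BRST reduction of the sections of an arbitrary $D$-module on the affine flag manifold with its de Rham cohomology along the semi-infinite orbits. Combined with the Mirkovi\'c-Vilonen description of weight spaces \cite{MV}, this gives the reduction as a Heisenberg module. The second finds the products. For this the comparison is made compatible with factorization, which requires a factorization structure on the fermions that matches the one on the determinant line bundle.

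We use neither stage. The reduction is determined by its algebra $E$ of Heisenberg highest weight vectors, and we find $E$ in four steps.
\begin{enumerate}
\item The finite BGG resolution shows that $E^{\gl}=H^\bullet(\n,\C)$. Let $\omega$ be the top class of this algebra.
\item The Kac-Moody highest weight vectors of $S_\kappa(G)$ give classes $v\in E$. The same resolution shows that $\omega v\neq0$.
\item Poincar\'e duality then provides a class $u$ of degree $0$ such that the $\gl$-average of $uv$ is $1$.
\item So the classes $v$ do not all vanish on a closed orbit, and this forces that orbit to be free. Hence $E=\Oo(\gl)\otimes E^{\gl}$, up to the usual lattice signs.
\end{enumerate}
The multiplicities and the products are thus obtained together, and the weight spaces of representations of $\gl$ appear only as a consequence.

Beyond the definition of $S_\kappa(G)$ and textbook facts, we quote four theorems, each stated where it is used. They are the BGG resolution, the Kac-Kazhdan theorem, Matsushima's criterion, and the theorem of Kashiwara and Tanisaki that irreducible $D$-modules on Schubert varieties have irreducible modules of sections. None of them concerns semi-infinite cohomology or operator products. We do not recover Shapiro's comparison theorem for arbitrary $D$-modules, which has other uses.

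The individual tools are not new. The passage to $E$ is taken from \cite[Sec.~4.2]{Sh}, and is a form of the vacuum space construction of \cite{DL}. Computing semi-infinite cohomology from a resolution goes back to \cite{FF}, and the vanishing argument in the first step to \cite{FGZ,Vo}. The second step uses Arkhipov's twisting functors \cite{Ark}, written as localizations as in \cite{AL}. They were applied to Drinfeld-Sokolov reduction in \cite{Ara}, and a geometric counterpart at negative level can be found in \cite{Ga}. The third step combines the duality of \cite{FGZ} with the invariant forms of \cite{Li}. The fact with which we began is a special case of Luna's slice theorem \cite{Lu}.

Section \ref{verma} contains the first two steps, which involve only Kac-Moody modules. Section \ref{reduction} contains the other two and ends with Shapiro's theorem (Theorem \ref{main}). In Section \ref{appendix} we verify the three properties of $S_\kappa(G)$ that are used, and prove what we need about highest weight algebras. We take definitions from \cite{Sh}, but none of its results.

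\subsection{Notation and conventions.}\label{notation}

We work over $\C$ and put $\mathcal{K}=\C((t))$. Let $\g=\n^-\oplus\h\oplus\n$ be the Lie algebra of $G$, with Weyl group $W$, highest root $\theta$ and dual Coxeter number $h^\vee$. We identify $\h$ with $\h^*$ by the invariant form with $(\theta,\theta)=2$, and write $w\cdot0=w\rho-\rho$. The cocharacter lattice $\Gamma\subset\h$ of $G$ is the character lattice of the torus $\hl$ of a Borel subgroup $\bl=\hl\nl$ of $\gl$. For $\chi$ in the dominant cone $\Gamma^+$, let $V_\chi$ be the irreducible $\gl$-module of highest weight $\chi$, and define $\chi^*$ by $V_{\chi^*}\cong V_\chi^*$. The projection of a $\gl$-module onto its invariants is denoted by $\av$.

The level $\kappa$ is an integer such that $\kappa(\cdot\,,\cdot)$ is integral on $\Gamma$. Put $p=-\kappa-h^\vee$. Then $p(\cdot\,,\cdot)$ is integral on $\Gamma$ too, and we let $|\lambda|\in\Z/2$ be the parity of $p(\lambda,\lambda)$. \emph{Throughout we assume that $p\geq h^\vee$.} This covers every level that is sufficiently negative in the sense of \cite{Sh}.\footnote{The conditions in the remark after Lemma 2.7 of \cite{Sh}, taken at the relevant twist $2\rho$, are that $p\geq h^\vee-1$ and that $\rho$ has trivial stabilizer in $W\ltimes p\Gamma$. The second excludes $p=h^\vee-1$, where $s_\theta\rho=\rho-p\theta$. The explicit bound given there is $p>2h^\vee-2$. Some restriction is necessary, as we show at the end of Section \ref{reduction}.} For all $w\in W$ and all roots $\alpha$ we then have
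\begin{equation}\label{bound}
|(w\rho,\alpha)|\leq(\rho,\theta)=h^\vee-1<p.
\end{equation}

Let $\gh\supset\bh\supset\nh$ be the affine Kac-Moody algebra, its standard Borel subalgebra and the nilradical of the latter. We write $x_n=x\otimes t^n$. All $\gh$-modules are of level $\kappa$ and smooth, i.e., each vector is killed by $x_n$ for $n\gg0$. A \emph{weight} is a weight of $\h$, while an \emph{affine weight} also records the level and the \emph{depth}, the grading that $x_{-n}$ raises by $n$. Let $D(\mu)$ be the contragredient Verma module with highest weight $\mu$ in depth $0$. Its $\nh$-invariants form a line, which generates the irreducible module of highest weight $\mu$.

Choose root vectors $e_\alpha\in\n$, with structure constants $f_{\alpha\beta}^\gamma$. Let $\Lambda$ be the vertex superalgebra of the odd fields $b_\alpha(z)=\sum b_{\alpha,n}z^{-n-1}$ and $c^\alpha(z)=\sum c^\alpha_nz^{-n}$, for $\alpha>0$, of degrees $-1$ and $1$. Here $[b_{\alpha,m},c^\beta_n]=\delta_{\alpha\beta}\delta_{m,-n}$, and $\Lambda$ is the exterior algebra on the $b_{\alpha,n}$ with $n<0$ and the $c^\alpha_n$ with $n\leq0$. The BRST complex of a module $M$ is $C(M)=M\otimes\Lambda$, with
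$$d=\sum e_{\alpha,n}c^\alpha_{-n}-\frac12\sum f_{\alpha\beta}^\gamma\,c^\alpha_{-m}c^\beta_{-n}b_{\gamma,m+n}.$$
We abbreviate its cohomology $\coh(\nk,M)$ to $H^\bullet(M)$. For a bounded complex of modules we use the total complex.

The differential vertex superalgebra $C(\VV)$ acts on every $C(M)$, and we need three kinds of cocycles in it (see \cite[Ch.~15]{FB}).\footnote{We have $d=Q_{(0)}$ with $Q$ of degree $1$, weight $0$ and conformal weight $1$. As $\wedge^1\n^*$ has no vector of weight $0$, both $L_1Q$ and $J_1(h)Q$ vanish. Skew-symmetry then gives $dL=dJ(h)=0$.} The first is the conformal vector $L$, the sum of the Sugawara vector and the conformal vector of $\Lambda$ for which $b_\alpha$ and $c^\alpha$ are primary of weights $1$ and $0$. The part of $C(\VV)$ of conformal weight $0$ is the Chevalley complex $\wedge^\bullet\n^*$, generated by the $c^\alpha_0$. The second is the top form $\omega$ of this complex, with field $\omega(z)=\prod_{\alpha>0}c^\alpha(z)$. The third is the current $J(h)=h+\sum_\alpha\alpha(h):\!b_\alpha c^\alpha\!:$, for $h\in\h$. The mode $J_0(h)$ measures the weight, and
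$$[J_m(h),J_n(h')]=-pm(h,h')\delta_{m,-n}.$$
The Fock module of highest weight $\mu$ over this Heisenberg algebra is $\pi_\mu$.

\section{Verma modules and semi-infinite cohomology.}\label{verma}

Both results of this section come from one resolution of $\VV$.

\subsection{The vacuum module.}

\begin{lemma}\label{resolution}
The modules $D(w\cdot0)$ are free over $U(t^{-1}\g[t^{-1}])$, and $\VV$ has a resolution $0\to\VV\to D^0\to D^1\to\cdots$ with $D^i=\bigoplus_{\ell(w)=i}D(w\cdot0)$.
\end{lemma}

\begin{proof}
Let $\nabla_w$ be the depth $0$ part of $D(w\cdot0)$, a contragredient Verma module for $\g$. The dual of the BGG resolution \cite{BGG} is a right resolution of the trivial $\g$-module with terms $\bigoplus_{\ell(w)=i}\nabla_w$. Induction from $\g[t]$ is exact and sends $\C$ to $\VV$. So it suffices to show that the natural map $\Ind\nabla_w\to D(w\cdot0)$ is bijective. Both sides have the character of a Verma module, and the kernel vanishes in depth $0$. It is therefore enough to see that every irreducible subquotient of this Verma module has its highest weight in depth $0$.

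By \cite[Theorem 2]{KK}, these highest weights, shifted by $\hat\rho$, are reached from $w\rho-p\Lambda_0$ by steps $\xi\mapsto\xi-m\beta$, where $\beta$ is a positive root, $m$ is a positive integer and $2(\xi,\beta)=m(\beta,\beta)$. Let $\xi=y\rho-p\Lambda_0$ with $y\in W$. If $\beta=\alpha+n\delta$, with $n\geq1$ and $\alpha$ a root or zero, then $(\xi,\beta)=(y\rho,\alpha)-pn<0$ by \eqref{bound}. So the only possible steps are reflections in $W$, which preserve both the depth and the form of $\xi$.
\end{proof}

\begin{prop}\label{vacuum}
We have $H^i(\VV)\cong\bigoplus_{\ell(w)=i}\pi_{w\cdot0}$, and all the highest weight vectors have conformal weight $0$.
\end{prop}

\begin{proof}
Let $D=D(w\cdot0)$. The affine weights of the exterior generators of $\Lambda$ are the negative real roots, each taken once. Thus $C(D)$ has finite dimensional affine weight spaces, and its Euler characteristic is $e^{w\cdot0}\prod_{n>0}(1-e^{-n\delta})^{-\dim\h}$. This is the character of $\pi_{w\cdot0}$ with highest weight vector in depth $0$.

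Give the generator of affine weight $-\beta$ the size $1+\operatorname{ht}\beta$. No term of $d$ increases the total size of the $b$'s in a monomial, and the terms that preserve it make up the cochain differential of $\n[t]$ with coefficients in $D$. As $D$ is cofree over $\n[t]$, the cohomology of the associated graded complex involves no $c$'s. Hence $H^{>0}(D)=0$. Similarly, no term of $d$ decreases the total size of the $c$'s, and the terms that preserve it make up the chain differential of $t^{-1}\n[t^{-1}]$ with coefficients in $D$. By Lemma \ref{resolution} the module $D$ is free over this algebra, so $H^{<0}(D)=0$.

Therefore $H^\bullet(D)$ is $\pi_{w\cdot0}$ in degree $0$, and $H^\bullet(\VV)$ is computed by the complex with terms $H^0(D^i)$. Its differential vanishes because the weights $w\cdot0$ are distinct.
\end{proof}

\subsection{The highest weight classes.}

For $\chi\in\Gamma^+$ let $M_\chi$ be the irreducible $\gh$-module with a highest weight vector $v_\chi$ of weight $p\chi$. Then $v_\chi\otimes\vac$ is a cocycle of degree $0$, killed by $J_n(h)$ for $n>0$. We will compare its class $[v_\chi]$ with the class of the vacuum by moving the Borel subalgebra across one wall at a time.

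A point $x\in\h_{\mathbb{R}}$ lying on no wall $\alpha(x)+n=0$ defines an affine Weyl conjugate $\bh_x$ of $\bh$, whose real roots are the $\alpha+n\delta$ with $\alpha(x)+n>0$. Let $D_x(\mu)$ be the contragredient Verma module for $\bh_x$ with affine highest weight $\mu$. A real root vector $e$ is locally ad-nilpotent, so Ore localization gives a functor $M\mapsto M[e^{-1}]$ on representations of $\gh$.

\begin{lemma}\label{wall}
Let $\beta=\alpha+n\delta$ with $\alpha>0$, and let $e=e_{\alpha,n}$.

(a) Suppose that $x$ and $x'$ are separated only by the wall of $\beta$, and that $\beta$ is a root of $\bh_{x'}$. If $(\mu,\beta)>0$, there is an exact sequence of smooth modules
$$0\to D_x(\mu)\to D_x(\mu)[e^{-1}]\to D_{x'}(\mu-\beta)\to0.$$

(b) If $e$ acts bijectively on a smooth module $M$, then $H^\bullet(M)=0$.
\end{lemma}

\begin{proof}
(a) The Levi factor $\mathfrak{l}$ of the parabolic subalgebra $\bh_x+\bh_{x'}$ has roots $\pm\beta$. Its Verma module $A=\C[e]v$, with $v$ of affine weight $\mu$, is irreducible because $(\mu,\beta)>0$. So $A$ is also a contragredient Verma module. The quotient $A'=A[e^{-1}]/A$ has basis $e^{-1}v,e^{-2}v,\dots$, so it is the contragredient Verma module of highest weight $\mu-\beta$ for the opposite Borel subalgebra of $\mathfrak{l}$.

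Apply graded coinduction from the opposite parabolic subalgebra to the sequence $0\to A\to A[e^{-1}]\to A'\to0$. We get an exact sequence of smooth modules $0\to D_x(\mu)\to M\to D_{x'}(\mu-\beta)\to0$. On underlying $\mathfrak{l}$-modules, coinduction is tensoring with a direct sum of finite dimensional modules. So $e$ is bijective on $M$ and locally nilpotent on the quotient, which means that $M=D_x(\mu)[e^{-1}]$.

(b) We have $[d,b_{\alpha,n}]=e\otimes1+1\otimes e'$, where $e'$ is an operator on $\Lambda$ of affine weight $\beta$. A non-zero monomial of depth $O(k)$ in $\Lambda$ has only $O(\sqrt{k})$ factors, while $(e')^k$ changes the weight by $k\alpha$. So $e'$ is locally nilpotent. The null-homotopic operator $[d,b_{\alpha,n}]$ is therefore invertible.
\end{proof}

\begin{prop}\label{nonvanishing}
For every $\chi\in\Gamma^+$ we have $\omega(z)[v_\chi]\neq0$ in $H^\bullet(M_\chi)((z))$.
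\end{prop}

\begin{proof}
Take a generic point $x$ of the fundamental alcove. The segment from $x$ to $x+\chi$ crosses walls one at a time. The roots $\beta_1,\dots,\beta_r$ that successively become positive are the $\alpha+n\delta$ with $\alpha>0$ and $-\alpha(\chi)\leq n<0$. Let $e_1,\dots,e_r$ be their root vectors. Starting from the complex $D_0^\bullet=D^\bullet$ of Lemma \ref{resolution}, define
$$D_j^\bullet=D_{j-1}^\bullet[e_j^{-1}]/D_{j-1}^\bullet.$$

We check that Lemma \ref{wall}(a) applies to each summand at each step. Let $\mu_0$ be the affine highest weight of $D(w\cdot0)$, and put $\mu_j=\mu_0-\beta_1-\dots-\beta_j$. The Weyl vector of the $j$-th Borel subalgebra along the segment is $\hat\rho_j=\hat\rho+\beta_1+\dots+\beta_j$. Since $-\beta_j$ is simple for the preceding one, $(\hat\rho_{j-1},\beta_j)<0$. For $\beta_j=\alpha+n\delta$, the inequality \eqref{bound} gives
$$(\mu_{j-1},\beta_j)>(\mu_{j-1}+\hat\rho_{j-1},\beta_j)=(\mu_0+\hat\rho,\beta_j)=(w\rho,\alpha)-pn>0,$$
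as required. So the summands of $D_r^\bullet$ are the modules $D_{x+\chi}(\mu_r)$, and the restriction of $\mu_r$ to $\h$ is $w\cdot0-\sum_{\alpha>0}\alpha(\chi)\alpha=w\cdot0-h^\vee\chi$. By Lemma \ref{wall}(b) the connecting maps give an isomorphism $H^{i-r}(D_r^\bullet)\cong H^i(\VV)$. It commutes up to sign with $\omega(z)$, which acts on the factor $\Lambda$ alone.

We return to the standard Borel subalgebra by the spectral flow automorphism $\sigma$. It sends $y_n$ to $y_{n-\alpha(\chi)}$ for $y\in\g_\alpha$, and $h_n$ to $h_n-\kappa(\chi,h)\delta_{n,0}$ for $h\in\h$. As $\sigma(\bh)=\bh_{x+\chi}$, the pullback $F^\bullet=\sigma^*D_r^\bullet$ has terms
$$F^i=\bigoplus_{\ell(w)=i}D(w\cdot0+p\chi),$$
up to shifts of depth. Extend $\sigma$ by $b_{\alpha,n}\mapsto b_{\alpha,n-\alpha(\chi)}$ and $c^\alpha_n\mapsto c^\alpha_{n+\alpha(\chi)}$. Then $\sigma$ fixes $d$ and multiplies $\omega(z)$ by $z^r$. Moreover $\Lambda\cong\sigma^*\Lambda$, with $\vac$ going to the product of the $r$ generators $b_{\alpha,n}$ of affine weights $\beta_j$, a vector of degree $-r$. We obtain
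$$H^i(F^\bullet)\cong H^{i-r}(D_r^\bullet)\cong H^i(\VV),$$
with $\omega(z)$ corresponding to $\pm z^r\omega(z)$. The kernel of $\omega(z)$ on $H^0(\VV)=\pi_0$ is a Heisenberg submodule, because $[J_n(h),\omega(z)]=-2\rho(h)z^n\omega(z)$. It does not contain the vacuum, so it is zero. Thus $\omega(z)$ is injective on $H^0(F^\bullet)$.

Finally, consider the submodule $M_\chi\subset D(p\chi)=F^0$. It maps to zero in $F^1$, which has no $\nh$-invariants of weight $p\chi$. So we have maps of complexes $M_\chi\to F^\bullet\to F^0$. The image of $[v_\chi]$ in $H^0(F^0)$ is non-zero, since all cochains of degree $-1$ lie in greater depth than $v_\chi\otimes\vac$. Hence the image of $[v_\chi]$ in $H^0(F^\bullet)$ is non-zero, and $\omega(z)$ does not kill it.
\end{proof}

\section{The BRST reduction.}\label{reduction}

Write $S=S_\kappa(G)$. We use only the following properties of this vertex superalgebra with $\gl$-action. They are verified in Sec.~\ref{hecke}.
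\begin{enumerate}
\item[(S1)] $S^{\gl}=\VV$, and $S=\bigoplus_{\chi\in\Gamma^+}S_\chi$, where $S_\chi=V_\chi^*\otimes M_\chi$ has parity $|\chi|$.
\item[(S2)] The Sugawara vector of $\VV$ is a conformal vector of $S$.
\item[(S3)] For each $\chi$ there are $a\in S_{\chi^*}$ and $b\in S_\chi$ with $\av(Y(a,z)b)\neq0$.
\end{enumerate}
The eigenspaces of $L_0$ in $C(S_\chi)$ are finite dimensional. By the Sugawara formula the least eigenvalue, attained on $v_\chi\otimes\vac$, is
$$\Delta_\chi=-\tfrac{p}{2}(\chi,\chi)-(\chi,\rho).$$

Let $\Hh=H^\bullet(S)$, and let $E\subset\Hh$ be the subspace killed by all $J_n(h)$ with $n>0$. Conformal weights are bounded below on each $H^\bullet(S_\chi)$, so $\Hh$ is a direct sum of Fock modules \cite[Lemma 9.13]{Ka}. Its conformal vector lies in $H^0(\VV)=\pi_0$. By Lemma \ref{hwa}, the leading coefficients of operator products make $E$ an associative algebra that determines $\Hh$. This algebra is commutative up to the signs \eqref{sign}.

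By Proposition \ref{vacuum}, $E^{\gl}$ is the part of $H^\bullet(\VV)$ of conformal weight $0$. A non-zero leading coefficient of $Y(a,z)b$ for $a,b\in E^{\gl}$ must therefore be the coefficient of $z^0$, which is the exterior product. Thus as an algebra
\begin{equation}\label{invariants}
E^{\gl}=H^\bullet(\n,\C).
\end{equation}
For $\phi\in V_\chi^*$ we write $v_\chi(\phi)=\phi\otimes[v_\chi]\in E$.

\subsection{Poincar\'e duality.}

Let $\tau:C(S)\to\C$ be $\av$ followed by the coefficient of $\omega$. It vanishes on coboundaries, since $\omega$ spans the part of $C(\VV)$ of weight $-2\rho$ and conformal weight $0$.

\begin{prop}\label{duality}
For every non-zero $b\in E$ there is an $a\in E$ with $\tau(ab)\neq0$.
\end{prop}

\begin{proof}
For $a,b\in C(S)$ the series $\tau(Y(a,z)b)$ is a Laurent polynomial. Let $B(a,b)$ be its value at $z=1$.

We first show that $K=\{b:B(a,b)=0\text{ for all }a\}$ is zero. Replacing $a$ by $L_{-1}^ka$, we see that $\tau(Y(a,z)b)=0$ for all $b\in K$. By associativity of vertex operators, $K$ is then stable under all modes of $C(S)$. It is also $\gl$-stable. By (S1), each $\gl$-isotypic component $C(S_\chi)$ is irreducible under $\gl$ and the modes of $C(\VV)$. So if $K\neq0$, it contains some $C(S_\chi)$. By (S3) it then meets $C(\VV)$, and hence contains it. This contradicts $B(1,\omega)=1$.

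Next we adjust $B$ so that it respects conformal weights. Clearly $\tau L_0=0$. We also have $\tau L_1=0$. Indeed, in conformal weight $1$ the space $C(\VV)$ is spanned by the vectors $x_{-1}\eta$, $c^\alpha_{-1}\eta$ and $b_{\alpha,-1}\eta$, with $x\in\g$ and $\eta\in\wedge^\bullet\n^*$. The operator $L_1$ kills the first two and sends the third to $b_{\alpha,0}\eta$, which has no top degree component. Applying $\tau$ to the commutator formula
$$[L_1-L_0,Y(a,z)]=Y\bigl((L_1+(2z-1)L_0+(z^2-z)L_{-1})a,z\bigr)$$
and putting $z=1$ gives $B((L_0+L_1)a,b)=B(a,(L_0-L_1)b)$. Now $L_0\pm L_1=e^{\pm L_1}L_0e^{\mp L_1}$, so $L_0$ is self-adjoint for
$$B'(a,b)=B(e^{L_1}a,e^{-L_1}b).$$

Thus $B'$ pairs an $L_0$-eigenspace of $C(S_\chi)$ only with the eigenspace of $C(S_{\chi^*})$ for the same eigenvalue. These are finite dimensional complexes, and each embeds in the dual of the other because $K=0$. So the pairing is perfect. It is compatible with $d$, since $d$ is a derivation that commutes with $L_1$ and $\tau d=0$. It therefore remains perfect on cohomology. In particular, for $0\neq b\in E$ there is an $a\in\Hh$ with $B(a,b)\neq0$.

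It remains to move $a$ into $E$. The functional $\tau$ kills $J_{-n}(h)\Hh$ for $n>0$, and $b$ is a highest weight vector. So the normally ordered formula for $Y(J_{-n}(h)a,z)$ shows that $B(J_{-n}(h)a,b)$ is a multiple of $B(a,b)$ when $b$ is homogeneous, as we may assume. Hence $a$ can be chosen in $E$, and then $B(a,b)=\tau(ab)$ by \eqref{operators}.
\end{proof}

\begin{cor}\label{inverse}
For every $\chi\in\Gamma^+$ there are $\phi\in V_\chi^*$ and $u_\chi\in E$, of degree $0$, weight $-p\chi$ and parity $|\chi|$, such that $\av(u_\chi v_\chi(\phi))=1$.
\end{cor}

\begin{proof}
Let $v=v_\chi(\phi)$ with $\phi\neq0$. Proposition \ref{nonvanishing} and \eqref{operators} give $v\omega=\pm\omega v\neq0$. Choose a homogeneous $u\in E$ with $\tau(uv\omega)=1$. It necessarily has the stated degree, weight and parity. By \eqref{invariants} the element $\av(uv)$ is a scalar, and this scalar equals $\tau(uv\omega)$.
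\end{proof}

\subsection{The vertex algebra structure.}

Fix a bimultiplicative function $\epsilon:\Gamma\times\Gamma\to\{\pm1\}$ with
$$\epsilon(\lambda,\lambda')\epsilon(\lambda',\lambda)=(-1)^{|\lambda||\lambda'|+p(\lambda,\lambda')},$$
as in the construction of a lattice vertex superalgebra. The weights of $E$ lie in the weight lattice of $\g$, which contains $p\Gamma$. Since $\C^\times$ is divisible, this lattice has a bicharacter $\tilde\epsilon$ with $\tilde\epsilon(p\lambda,p\lambda')=\epsilon(\lambda,\lambda')$. Define a second associative product on $E$ by
$$a*b=\tilde\epsilon(\mu,\nu)^{-1}ab,$$
where $\mu$ and $\nu$ are the weights of $a$ and $b$.

Choose a finite set $\Sigma$ of generators of the monoid $\Gamma^+$. Let $R$ be the subalgebra of $(E,*)$ generated by the $v_\chi(\phi)$ and the $\gl$-translates of the $u_\chi$, for $\chi\in\Sigma$. It is finitely generated, $\gl$-stable and of degree $0$, so $R^{\gl}=\C$ by \eqref{invariants}. We have $R=\bigoplus_{\lambda\in\Gamma}R_\lambda$, where $R_\lambda$ has weight $p\lambda$ and parity $|\lambda|$. By \eqref{sign} and the choice of $\epsilon$, the algebra $R$ is commutative.

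Let $\gl$ act on $\Oo(\gl)$ by left translations, and put
$$A^\lambda=\{f\in\Oo(\gl):f(gh)=\lambda(h)f(g)\text{ for all }h\in\hl\}.$$
Recall that every $\gl$-equivariant $\Oo(\gl)$-module $M$ satisfies
\begin{equation}\label{descent}
\Oo(\gl)\otimes M^{\gl}\stackrel{\sim}{\longrightarrow}M.
\end{equation}

\begin{prop}\label{functions}
There is a $\gl$-equivariant isomorphism of algebras $R\cong\Oo(\gl)$ that takes $R_\lambda$ to $A^\lambda$.
\end{prop}

\begin{proof}
Let $x$ be a point of a closed $\gl$-orbit in $\operatorname{Spec}R$. For $\chi\in\Sigma$ define $x_\chi\in V_\chi$ by $\phi(x_\chi)=v_\chi(\phi)(x)$, so that $v_\chi(\phi)(gx)=\phi(gx_\chi)$. If $x_\chi$ were zero, then $u_\chi*v_\chi(\phi)$ would vanish on the orbit, and so would its average. Hence $x_\chi\neq0$ by Corollary \ref{inverse}.

We claim that the $x_\chi$ are highest weight vectors for a common Borel subgroup. Take $\chi_1,\dots,\chi_k\in\Sigma$, with repetitions allowed, and let $\lambda$ be their sum. By \eqref{operators}, the product $v_{\chi_1}(\phi_1)*\dots*v_{\chi_k}(\phi_k)$ has conformal weight
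$$\sum_i\Delta_{\chi_i}-p\sum_{i<j}(\chi_i,\chi_j)=\Delta_\lambda.$$
Apart from one copy of $V_\lambda^*$, the summands of $\bigotimes V_{\chi_i}^*$ are $V_\psi^*$ with $\psi<\lambda$, and for these
$$\Delta_\psi-\Delta_\lambda=\bigl(\lambda-\psi,\tfrac{p}{2}(\lambda+\psi)+\rho\bigr)>0.$$
So the product vanishes on all these summands. Equivalently, $x_{\chi_1}\otimes\dots\otimes x_{\chi_k}$ lies in the copy of $V_\lambda$ spanned by the translates of the tensor product of highest weight vectors. It follows that the point $([x_\chi])\in\prod_{\chi\in\Sigma}\mathbb{P}(V_\chi)$ satisfies every multihomogeneous equation of the orbit of the highest weight lines. That orbit is closed, so the claim follows. After moving $x$ in its orbit we may take the Borel subgroup to be $\bl$.

Since $\Sigma$ generates $\Gamma^+$, the common stabilizer of the vectors $x_\chi$ is $\nl$. So the stabilizer of $x$ is unipotent. By Matsushima's criterion (see \cite{Ri}), an affine orbit of a reductive group has reductive stabilizers. The stabilizer of $x$ is therefore trivial, and restriction to the orbit is a surjection $R\to\Oo(\gl)$. Its kernel $I$ has no non-zero invariants, as $R^{\gl}=\C$. Then $I/I^2=0$ by \eqref{descent}, so $I$ is generated by an idempotent. This idempotent is unique, hence invariant, hence zero. Thus $R\cong\Oo(\gl)$.

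The grading of $R$ is an action of $\hl$ that commutes with left translations. So it is given by right translations through a homomorphism $\iota:\hl\to\gl$. Since $v_\chi(\phi)\in R_\chi$, we have $\iota(h)x_\chi=\chi(h)x_\chi$, that is, $\iota(h)\in h\nl$. All maximal tori of $\bl$ are conjugate under $\nl$. After moving $x$ by an element of $\nl$ we therefore have $\iota(h)=h$, and $R_\lambda=A^\lambda$.
\end{proof}

Let $\V^\bullet=\bigoplus_{\lambda\in\Gamma,\,w\in W}\C_{-\lambda}\otimes\pi_{w\cdot0+p\lambda}[-\ell(w)]$ be Shapiro's vertex superalgebra, whose definition is recalled in Sec.~\ref{algebras}.

\begin{theorem}[Shapiro]\label{main}
There is an isomorphism of graded vertex superalgebras
$$\coh(\nk,S_\kappa(G))\cong\Gamma(\gl/\hl,\gl\times_{\hl}\V^\bullet),$$
compatible with the actions of $\gl$ and of the Heisenberg algebra.
\end{theorem}

\begin{proof}
Left multiplication for $*$ makes $E$ an equivariant module over $R=\Oo(\gl)$. The two products on $E$ differ by non-zero scalars on weight spaces. So \eqref{descent} and \eqref{invariants} show that the map
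$$\bigoplus_{\lambda\in\Gamma}A^\lambda\otimes H^\bullet(\n,\C)\longrightarrow E,\qquad f\otimes\eta\mapsto f\eta,$$
is bijective. Let $f\in A^\lambda$ and $f'\in A^{\lambda'}$, and let $\eta$ have weight $w\cdot0$. Associativity and \eqref{sign} give
$$(f\eta)(f'\eta')=\epsilon(\lambda,\lambda')(-1)^{\ell(w)|\lambda'|+(w\cdot0,\lambda')}(f*f')(\eta\eta'),$$
where $f*f'$ is the product of functions and $\eta\eta'$ is the cup product. This is the multiplication \eqref{target} in the highest weight algebra of the right hand side. The identification preserves weight, degree, parity and the action of $\gl$, so Lemma \ref{hwa} extends it to the required isomorphism.
\end{proof}

\begin{remark}
Taking $\gl$-isotypic components gives
$$H^\bullet(M_\chi)\cong\bigoplus_{\lambda,w}V_\chi(\lambda)\otimes\pi_{w\cdot0+p\lambda}[-\ell(w)],$$
which is \cite[Proposition 3.1]{Sh}. Since the isomorphism of Theorem \ref{main} is equivariant, it can also be twisted by a $\gl$-local system, as in \cite{Sh}.
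\end{remark}

\begin{remark}
The theorem does not hold for all $\kappa<-h^\vee$. Let $G=SL_3$, and label the root vectors $E_{12},E_{23},E_{13}$ by $1,2,3$. A direct computation shows that the cochain
$$\zeta=\bigl((E_{21})_{-1}c^2_0+(E_{11}-E_{22})_{-1}c^3_0+2(b_{1,-1}c^1_0-b_{2,-1}c^2_0)c^3_0-2c^3_{-1}\bigr)\vac$$
satisfies $d\zeta=(\kappa+4)c^1_{-1}c^2_0\vac$. The coboundaries of the same degree, weight and depth as $\zeta$ are the multiples of $d(E_{31})_{-1}\vac$. This vector involves $(E_{32})_{-1}c^1_0\vac$, and $\zeta$ does not. So for $\kappa=-4$ the weight $-\theta$ occurs in $H^1(\VV)$, although it is not of the form $w\cdot0$.
\end{remark}

\section{Appendix.}\label{appendix}

We recall the definitions of the two sides of Theorem \ref{main} and check the facts about them that were used above.

\subsection{The chiral Hecke algebra.}\label{hecke}

We follow the construction in \cite[Sec.~4.1]{Sh}. Let $\gr$ be the affine Grassmannian, $\lk$ the level line bundle, and $I_\chi$ the irreducible right $D$-module that corresponds to $V_\chi$ under the Satake equivalence. Applying this equivalence to the right regular representation $\Oo(\gl)=\bigoplus V_\chi^*\otimes V_\chi$ gives
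$$S=\bigoplus_{\chi\in\Gamma^+}V_\chi^*\otimes\Gamma(\gr,I_\chi\otimes\lk).$$
The summand $S_\chi$ has parity $|\chi|$, and $S_0=\VV$. The bracket is defined on the Beilinson-Drinfeld Grassmannian over $\mathbb{A}^2$. Let $i$ and $j$ be the inclusions of its parts over $z_1=z_2$ and $z_1\neq z_2$. The fusion description of convolution provides a surjection
\begin{equation}\label{fusion}
j_*(I_\psi\boxtimes I_\chi)\longrightarrow i_*(I_\psi\star I_\chi).
\end{equation}
The chiral bracket is obtained by composing \eqref{fusion} with the multiplication of $\Oo(\gl)$, twisting by the level bundle and taking global sections.

\begin{lemma}
The vertex superalgebra $S$ satisfies (S1), (S2) and (S3).
\end{lemma}

\begin{proof}
For (S1) we quote the following theorem of \cite{KT} (see also \cite[Sec.~4]{Shan}). Let $\nu$ be an integral affine weight such that $\nu+\hat\rho$ is negative on all simple coroots. Twist right $D$-modules on the affine flag manifold so that the delta functions at the base point give the Verma module of highest weight $\nu$. Then the sections of the irreducible $D$-module attached to the Schubert cell of $y$ form the irreducible module of highest weight $y(\nu+\hat\rho)-\hat\rho$.\footnote{If $G$ is not simply connected, the other components are translates of the neutral one by elements of length zero. These permute the simple coroots, so the statement holds on every component.} By \eqref{bound} this applies to $\nu+\hat\rho=-\rho-p\Lambda_0$. The $\Oo$-module pullback of $I_\chi\otimes\lk$ to the flag manifold has the same global sections, and it is the irreducible $D$-module with this twist for $y=t^\chi w_0$. The resulting highest weight is $p\chi$.

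For (S2), let $T$ be the translation operator of $S$ and $L_{-1}$ the Sugawara operator. Their difference commutes with $\gl$ and with all $x_n$, so it is a scalar on each $S_\chi$. The construction is compatible with dilations of $\mathbb{A}^1$, and both operators have degree $1$ for the resulting grading. So the scalar is zero.

For (S3), the map $(f,f')\mapsto\av(ff')$ pairs the summands of $\Oo(\gl)$ labeled by $\chi^*$ and $\chi$ by a non-zero multiple of the product of the evaluation maps. Thus the average of the bracket on $S_{\chi^*}\otimes S_\chi$ is a non-zero pairing of multiplicity spaces, tensored with the map induced on global sections by the surjection
$$\mathcal{F}=j_*\bigl((I_{\chi^*}\otimes\lk)\boxtimes(I_\chi\otimes\lk)\bigr)\longrightarrow i_*(I_0\otimes\lk).$$
It suffices to show that $\mathcal{F}$ is generated by its global sections as a twisted $D$-module. These sections form a non-zero space by (S1), and it is stable under division by $z_1-z_2$. The submodule $\mathcal{F}'$ that they generate is then stable under this division too, so $\mathcal{F}'=j_*j^*\mathcal{F}'$. Since $j^*\mathcal{F}$ is irreducible, $\mathcal{F}'=\mathcal{F}$.
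\end{proof}

\subsection{Highest weight algebras.}\label{algebras}

Let $\Hh$ be a conformal vertex superalgebra that contains $\pi_0$ and is a direct sum of Fock modules over it. Let $E=\bigoplus E_\mu$ be its space of highest weight vectors, graded by weight. Put $\bar\mu=-\mu/p$ and $\langle\mu,\nu\rangle=-(\mu,\nu)/p$. For $a\in E_\mu$ and $b\in E_\nu$ of parities $|a|$ and $|b|$, put
\begin{equation}\label{sign}
s(a,b)=(-1)^{|a||b|+\langle\mu,\nu\rangle}
\end{equation}
if $\langle\mu,\nu\rangle\in\Z$, and $s(a,b)=0$ otherwise. The following lemma is standard; compare \cite[Ch.~5]{FB} and \cite[Lemma 4.3]{Sh}.

\begin{lemma}\label{hwa}
Suppose that the conformal vector of $\Hh$ lies in $\pi_0$. Then $E$ has a unital associative product, with $ab=s(a,b)ba$, such that for $a\in E_\mu$ and $b\in E_\nu$
\begin{equation}\label{operators}
\begin{gathered}
{}[J_n(h),Y(a,z)]=\mu(h)z^nY(a,z),\\
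Y(a,z)b=z^{\langle\mu,\nu\rangle}\exp\Bigl(\sum_{n>0}J_{-n}(\bar\mu)\frac{z^n}{n}\Bigr)ab.
\end{gathered}
\end{equation}
These formulas determine $\Hh$ from the graded superalgebra $E$.
\end{lemma}

\begin{proof}
The first formula is the commutator formula. By hypothesis $L_{-1}a$ lies in the Fock module generated by $a$, so by conformal weight it has the form $J_{-1}(h)a$. Applying the modes $J_1$ gives $h=\bar\mu$. Hence
$$\partial_zY(a,z)b=\Bigl(\langle\mu,\nu\rangle z^{-1}+\sum_{n>0}J_{-n}(\bar\mu)z^{n-1}\Bigr)Y(a,z)b.$$
Solving this equation gives the second formula, for a unique vector $ab$ that vanishes unless $\langle\mu,\nu\rangle\in\Z$. The first formula shows that $ab\in E_{\mu+\nu}$. The vacuum is a unit for this product.

Let $\pr:\Hh\to E$ be the projection that kills $J_{-n}(h)\Hh$ for $n>0$. For $c\in E_\xi$, the formulas \eqref{operators} give
$$\pr Y(a,z)Y(b,w)c=(z-w)^{\langle\mu,\nu\rangle}z^{\langle\mu,\xi\rangle}w^{\langle\nu,\xi\rangle}\,a(bc),$$
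expanded in $w/z$. By locality this becomes a Laurent polynomial after multiplication by a power of $z-w$, so $a(bc)=0$ unless $\langle\mu,\nu\rangle\in\Z$. Comparing with the opposite order, we get $a(bc)=s(a,b)b(ac)$ in all cases. For $c=1$ this is the commutation rule. It follows that $a(bc)=s(b,c)s(a,c)\,c(ab)$. If both signs are non-zero, the right hand side is $(ab)c$. Otherwise $c(ab)=s(c,a)a(cb)=0$, and both $a(bc)$ and $(ab)c$ vanish.

Finally, \eqref{operators} determines each $Y(a,z)$ on all of $\Hh=\bigoplus E_\mu\otimes\pi_\mu$. These fields and the Heisenberg currents generate $\Hh$.
\end{proof}

By definition \cite[Sec.~4.2]{Sh}, $\V^\bullet$ is the vertex superalgebra given by \eqref{operators} for the highest weight algebra $\bigoplus_{\lambda\in\Gamma}\C e^\lambda\otimes H^\bullet(\n,\C)$, with the following structure. For $\eta\in H^{\ell(w)}(\n,\C)$ of weight $w\cdot0$, the element $e^\lambda\otimes\eta$ has weight $w\cdot0+p\lambda$, degree $\ell(w)$ and parity $|\lambda|+\ell(w)$, and $\hl$ acts on it by the character $-\lambda$. For $f=e^\lambda$ and $f'=e^{\lambda'}$ in the group algebra of $\Gamma$, the product is
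\begin{equation}\label{target}
(f\otimes\eta)(f'\otimes\eta')=\epsilon(\lambda,\lambda')(-1)^{\ell(w)|\lambda'|+(w\cdot0,\lambda')}\,ff'\otimes\eta\eta'.
\end{equation}
The vertex superalgebra $\Gamma(\gl/\hl,\gl\times_{\hl}\V^\bullet)=(\Oo(\gl)\otimes\V^\bullet)^{\hl}$ is therefore given by \eqref{operators} for the algebra $\bigoplus_\lambda A^\lambda\otimes H^\bullet(\n,\C)$. Its product is again \eqref{target}, now with $f\in A^\lambda$ and $f'\in A^{\lambda'}$.

\end{document}
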